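\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\ve}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\uk}{\underline\kappa}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Decoherence in a phonon gas]{Decoherence of an electron in a phonon gas:\\ a proof without Feynman graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adami and Erd\H{o}s proved that a weakly coupled thermal phonon field damps
the interference between two wave packets of an electron exponentially on
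the kinetic time scale, the rate being the total scattering cross section.
Their argument relies on the graph expansion behind the derivation of the
linear Boltzmann equation. We give a short, self-contained proof, valid for
all kinetic times. At fixed momentum we approximate the resolvent by an
explicit sum with one term for each number of phonons. The error is
controlled by a stationary phase estimate and a recursion in the number of
phonons.
\end{abstract}

\maketitle

\section{Introduction and result}\label{sec:intro}

Two wave packets of a quantum particle cease to interfere once the
environment has recorded which of them the particle is in. This effect,
decoherence, has been proved for heavy particles scattering light ones
\cite{dft,afft}. Adami and Erd\H{o}s \cite{ae} established it for an
electron that interacts with a thermal phonon field throughout its motion,
and they found the exact rate. The purpose of this paper is to give a
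simpler proof of their theorem.

The regime is the kinetic one: the coupling constant is $\lambda=\sqrt\ve$
and the time is $t=T/\ve$, with $T$ fixed and $\ve\to0$. The electron moves
in $\R^d$, $d\ge3$, and starts in the state $\psi_+^\ve+\psi_-^\ve$, where
\begin{equation}\label{init}
\psi_\pm^\ve(x):=\ve^{d/2}f(\ve x\pm Q)\,e^{\pm iP\cdot x},
\qquad \|f\|_2=1,\quad P,Q\in\R^d .
\end{equation}
The interference is carried by the non-diagonal part
$|\psi^\ve_+\ra\la\psi^\ve_-|$ of the density matrix and by its adjoint. We
evolve this part together with the field in a box of side $L$, trace out
the phonons, and call $W_{+-}(t)$ the Wigner transform of the result. The
same object for a free electron in $\R^d$ is $W_{+-,\rm free}(t)$. Both are
tested against observables $J_\ve(x,v)$ with
\begin{equation}\label{obs}
\|J\|:=\sup_\ve\int\sup_v|\widehat J_\ve(\xi,v)|\,d\xi<\infty,
\end{equation}
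where the hat is the Fourier transform in $x$. Such observables may
oscillate on the scale of the interference fringes.

\begin{theorem}[Adami--Erd\H{o}s]\label{thm}
Under the assumptions of Section~\ref{sec:ass}, let $P\ne0$ and $T\ge0$.
For every $J_\ve$ satisfying \eqref{obs},
\begin{equation}\label{result}
\lim_{\ve\to0}\Big|\lim_{L\to\infty}\la J_\ve,W_{+-}(T/\ve)\ra
-e^{-T\sigma_P}\la J_\ve,W_{+-,\rm free}(T/\ve)\ra\Big|=0,
\end{equation}
where $\sigma_P$ is the total cross section \eqref{sigma}.
\end{theorem}

This is Theorem~1.1 of \cite{ae}, with fewer hypotheses. We do not need the
Sobolev regularity of $f$, the alignment of $P$ and $Q$, or the
transversality condition on energy shells assumed there. Replacing $(P,Q)$
by $(-P,-Q)$ gives the statement for $W_{-+}$.

The proof in \cite{ae} evaluates ladder graphs. To discard all other graphs
and the remainder of the Duhamel expansion, it invokes the long derivation
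of the linear Boltzmann equation by Erd\H{o}s \cite{e}, which builds on
\cite{ey}. We know of no other proof. The one below uses no result from
these papers.

The argument runs as follows. At fixed momentum the Hamiltonian has the
form $H=H_0+\lambda(a+a^*)$ on a Fock space, and the field starts in the
vacuum $\Omega$. For $\im z$ of order $\ve$ we show that
\[
\ve(H-z)^{-1}\Omega\approx\sum_{n\le M}(-\lambda Ga^*)^n\,\ve G\Omega ,
\]
where $G$ is the free resolvent corrected by the second order self-energy.
The main point is Lemma~\ref{lem:cut}: on states with $n$ phonons, the
operator $\lambda(H-z)^{-1}a^*$ has norm at most $C(n+1)$, uniformly in
$\ve$. Since the terms of the sum decrease geometrically, we can let
$\ve\to0$ with $M$ fixed. Thus no graphs have to be classified and no rates
of convergence are needed. The term $n=0$ produces the factor
$e^{-T\sigma_P}$. The other terms do not interfere, because the first
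phonon already distinguishes $P$ from $-P$.

Several ingredients come from earlier work. The self-energy, its
stationary phase bound, and the observation that exchanged phonons do not
contribute are in \cite{e,ae}. The reduction to $H$ combines the
constructions of Araki--Woods \cite{aw} and Lee--Low--Pines \cite{llp}. The
approximate solution is of Weisskopf--Wigner type \cite{ww}. Our use of it,
through a lemma replacing $aGa^*$ by a multiplication operator, is modelled
on the work of Cannizzaro, Gubinelli and Toninelli \cite{cgt} on the
stochastic Burgers equation. Estimate \eqref{kato} is a smoothing estimate
in the sense of Kato \cite{k}, and working with resolvents at distance
$\lambda^2$ from the real axis is the stationary van Hove limit of
\cite{df}. For random potentials, dispersion was used by Spohn \cite{s} to
treat short kinetic times, and by Black, Drogin and Hern\'andez \cite{bdh}
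to avoid graphs altogether in the lattice Anderson model. C\'ardenas and
Mitrouskas \cite{cm} approximate a particle--field evolution in norm, in a
regime without real emission and hence without decay.

Sections~\ref{sec:not} and~\ref{sec:ass} contain the notation and the
hypotheses, and Section~\ref{sec:model} defines the model and reduces it to
fixed momentum. Section~\ref{sec:free} treats the free propagator and
Section~\ref{sec:res} the interacting resolvent. In Section~\ref{sec:orth}
we show that the terms with phonons do not interfere, and in
Section~\ref{sec:main} we prove the theorem. Two routine lemmas, on
stationary phase and on the limit $L\to\infty$, are proved in the appendix.

\section{Notation and conventions}\label{sec:not}

Scalar products are antilinear in the first argument, and
$\la x\ra=(1+|x|^2)^{1/2}$. For a function $b$ on $\R^d$ we put
$\|b\|_*:=\max_{l\le d+1}\|\nabla^lb\|_\infty$. The Fourier transform is
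unitary.

The Wigner transform of a trace class operator $\gamma$ on $L^2(\R^d)$ is
\[
W_\gamma(x,v)=(2\pi)^{-d}\int e^{-iv\cdot y}\gamma(x+y/2,x-y/2)\,dy .
\]
In terms of the kernel $\widehat\gamma$ in momentum space, the pairing
$\la J,W_\gamma\ra=\int\ov JW_\gamma$ is
\begin{equation}\label{pair}
\la J,W_\gamma\ra=(2\pi)^{-d/2}\int d\xi\int dq\;
\ov{\widehat J(\xi,q-\xi/2)}\;\widehat\gamma(q,q-\xi).
\end{equation}
By the Schwarz inequality it is at most $\|J\|$ times the trace norm of
$\gamma$. All our estimates of the inner integral are uniform in $\xi$. They
therefore also apply when $\widehat J$ is a finite measure in $\xi$, as for
$J=e^{2iP\cdot x}$.

Let $\K=\R^d\times\{\pm1\}$, with points $\kappa=(k,\nu)$. The integral
$\int d\kappa$ includes the sum over $\nu$. Let
$\F=\bigoplus_{n\ge0}\F_n$, $\F_n=L^2_{\rm sym}(\K^n)$, be the Fock space,
with vacuum $\Omega$. We write $\uk=(\kappa_1,\dots,\kappa_n)$, and
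$\|B\|_n$ for the norm of an operator $B$ restricted to $\F_n$. With the
function $g\ge0$ of \eqref{g} below, set
\[
(a\Psi)(\uk):=\sqrt{n+1}\int g(\kappa)\Psi(\kappa,\uk)\,d\kappa,
\qquad\Psi\in\F_{n+1}.
\]
Then $\|a\|_{n+1}=\|a^*\|_n\le\sqrt{n+1}\,\|g\|_2$, and both $a$ and $a^*$
have non-negative kernels. Functions are identified with multiplication
operators, and $|\cdot|$ always means the pointwise modulus. If $m$ is a
bounded symmetric function on $\K^{n+1}$ and $\Psi\in\F_n$, then
\begin{equation}\label{ama}
(a\,m\,a^*\Psi)(\uk)=\Psi(\uk)\int g(\kappa)^2m(\kappa,\uk)\,d\kappa
+\sum_{j=1}^ng(\kappa_j)\int g(\kappa)m(\kappa,\uk)\Psi(\uk^j)\,d\kappa,
\end{equation}
where $\uk^j$ is $\uk$ with $\kappa_j$ replaced by $\kappa$. We call the
first summand the \emph{direct term} and the sum over $j$ the
\emph{exchange term}. The latter is bounded pointwise by
$\|m\|_\infty\,a^*a|\Psi|$.

The overlap of two vectors outside the vacuum is measured by
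\[
\B(\Psi,\Psi'):=\sum_{n\ge1}\la|\Psi_n|,|\Psi'_n|\ra .
\]
This is a seminorm in each argument, and
$\B(\Psi,\Psi')\le\|\Psi\|\|\Psi'\|$.

\section{Assumptions}\label{sec:ass}

The following hypotheses are among those of \cite{ae}. The dispersion
relations $e$ of the electron and $\omega$ of the phonons are real, radial
and of class $C^{2d}$. The form factor $F\in C^{2d}$ is real and even. For
$0\le l\le2d$ and all $q,k$,
\begin{gather}
|\nabla^le(k)|+|\nabla^l\omega(k)|\le C(1+\la k\ra^{2-l}),\qquad
|\nabla^lF(k)|\le C\la k\ra^{-2d-12},\label{der}\\
\Hess_k\big[e(q+k)\pm\omega(k)\big]\ge C_1>0.\label{hess}
\end{gather}
The inverse temperature and the chemical potential satisfy
$\inf_k(\beta\omega(k)-\mu)>0$.

Averaging the two signs in \eqref{hess} gives $\Hess e\ge C_1$. In
particular, $e(k)$ is a strictly increasing function of $|k|$. Put
\begin{equation}\label{g}
\mathcal N(k):=\frac1{e^{\beta\omega(k)-\mu}-1},\qquad
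g(k,\nu):=|F(k)|\Big(\mathcal N(k)+\frac{1+\nu}2\Big)^{1/2}.
\end{equation}
Since $|\nabla^l\mathcal N|\le C\la k\ra^l$, we have
$|\nabla^l(g^2)|\le C\la k\ra^{-d-1}$ for $l\le d+1$.

Convexity is used through the next lemma, which is proved in the appendix.

\begin{lemma}\label{lem:convex}
Let $\varphi$ be a real function with $\Hess\varphi\ge c>0$.
\begin{enumerate}
\item[(i)] If $\varphi\in C^{d+2}(\R^d)$ and $|\nabla^l\varphi|\le1/c$ for
$2\le l\le d+2$, then for integrable $b\in C^{d+1}$ and $|t|\ge1$,
\[
\Big|\int e^{-it\varphi(k)}b(k)\,dk\Big|\le C(c,d)\,|t|^{-d/2}\|b\|_* .
\]
\item[(ii)] If $\varphi\in C^2(\R^2)$, then
$\int_{\R^2}\eta\,(\varphi^2+\eta^2)^{-1}dk\le2\pi^2/c$ for all $\eta>0$.
\end{enumerate}
\end{lemma}

Define
\[
c_t(q):=\int g(\kappa)^2e^{-it[e(q+k)+\nu\omega(k)-e(q)]}\,d\kappa .
\]
Part (i) gives $|c_t|\le C\la t\ra^{-d/2}$, which is integrable in $t$
because $d\ge3$. Also $|\nabla c_t|\le C|t|$, because
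$|\nabla e(q+k)-\nabla e(q)|\le C|k|$. Hence the self-energy
\begin{equation}\label{Phi}
\Phi(q):=-i\int_0^\infty c_t(q)\,dt
=\lim_{\eta\downarrow0}\int
\frac{g(\kappa)^2\,d\kappa}{e(q)-e(q+k)-\nu\omega(k)+i\eta}
\end{equation}
is bounded and uniformly continuous. It is also even. The total cross
section is
\begin{equation}\label{sigma}
\sigma_q:=-2\im\Phi(q)
=2\pi\int g(\kappa)^2\,\delta\big(e(q)-e(q+k)-\nu\omega(k)\big)\,d\kappa\ge0 .
\end{equation}

\section{The model}\label{sec:model}

\subsection{Hamiltonian and initial state}
In the periodic box $\Lambda_L=[-L/2,L/2]^d$, with momenta
$k\in(2\pi/L)\mathbb Z^d$ and $[a_k,a_{k'}^\dagger]=\delta_{kk'}$, the
Hamiltonian is
\[
e(-i\nabla)+\sum_k\omega(k)a_k^\dagger a_k
+i\lambda\Big(\frac{2\pi}L\Big)^{d/2}\sum_kF(k)
\big(e^{-ik\cdot x}a_k^\dagger-e^{ik\cdot x}a_k\big).
\]
The phonons start in the thermal state, that is, the gauge invariant
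quasi-free state with occupation numbers $\mathcal N(k)$. The packets
\eqref{init} are restricted to $\Lambda_L$. Let $\gamma^L_{+-}(t)$ be
obtained by evolving the product of $|\psi_+^\ve\ra\la\psi_-^\ve|$ and the
thermal state, and tracing out the phonons. We regard $L^2(\Lambda_L)$ as a
subspace of $L^2(\R^d)$. Then $W_{+-}(t):=W_{\gamma^L_{+-}(t)}$ can be
paired with every $J_\ve$ satisfying \eqref{obs}.

\subsection{Infinite volume}
Let $a(x)$ be defined like $a$, with $e^{-ik\cdot x}g(\kappa)$ in place of
$g(\kappa)$. On $L^2(\R^d)\otimes\F$ consider
\[
\mathbf H:=e(-i\nabla)+\sum_j\nu_j\omega(k_j)+\lambda\big(a(x)+a(x)^*\big).
\]
Creating a particle with $\nu=+1$ stands for emitting a phonon, and
creating one with $\nu=-1$ for absorbing a thermal phonon. We call both
kinds of particle phonons. The following standard fact is proved in the
appendix.

\begin{lemma}\label{lem:thermo}
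For fixed $\ve$ and $t$, as $L\to\infty$, $\gamma^L_{+-}(t)$ converges in
trace norm to
\[
\gamma_{+-}(t):={\rm Tr}_\F\,
\big|e^{-it\mathbf H}\psi_+^\ve\otimes\Omega\big\ra
\big\la e^{-it\mathbf H}\psi_-^\ve\otimes\Omega\big| .
\]
\end{lemma}

\subsection{Fixed momentum}
If $q$ denotes the electron momentum, then $p=q-\sum_jk_j$ commutes with
$\mathbf H$. At fixed $p$, the operator $\mathbf H$ acts on $\F$ as
\[
H_p:=H_0+\lambda(a+a^*),\qquad
H_0:=e(q)+\sum_j\nu_j\omega(k_j),\qquad q:=p+\sum_jk_j .
\]
Consequently, for $\xi\in\R^d$ and bounded $b$, with $p'=p-\xi$,
\begin{equation}\label{fiber}
\int b(q)\,\widehat\gamma_{+-}(t;q,q-\xi)\,dq
=\int\widehat\psi^\ve_+(p)\,\ov{\widehat\psi^\ve_-(p')}\,
\big\la e^{-itH_{p'}}\Omega,\,b(q)\,e^{-itH_p}\Omega\big\ra\,dp .
\end{equation}

The operator $H_p$ is essentially self-adjoint on the vectors in $D(H_0)$
with finitely many phonons. Indeed, its adjoint acts by
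\begin{equation}\label{three}
(H_pu)_n=H_0u_n+\lambda a^*u_{n-1}+\lambda au_{n+1},\qquad u_n\in D(H_0).
\end{equation}
If this equals $\pm iu_n$ for all $n$, pairing with $u_0+\dots+u_n$ and
taking imaginary parts gives
$\sum_{m\le n}\|u_m\|^2\le C\sqrt{n+1}\,\|u_n\|\|u_{n+1}\|$. As
$\sum_n\|u_n\|\|u_{n+1}\|<\infty$, this forces $u=0$. The same argument
applies to $\mathbf H$.

In Sections~\ref{sec:free}--\ref{sec:orth}, $\ve\to0$ along a sequence, and
$p$ may depend on $\ve$. We fix $\zeta\in\mathbb C$ with $y:=\im\zeta>0$
and write
\[
E:=e(p),\quad z:=E+\ve\zeta,\quad
R_0(w):=(H_0-w)^{-1},\quad R(w):=(H_p-w)^{-1}.
\]
Constants $C$ may depend on $\zeta$, but not on $\ve$, $p$ or the number of
phonons $n$. Constants $C_n$ and the symbols $O(\cdot)$ and $o(\cdot)$ may
depend on $n$. For vectors, these symbols refer to the norm.

\section{The free propagator: estimates}\label{sec:free}

\begin{lemma}\label{lem:disp}
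For $t\in\R$ and $b\in C^{d+1}(\R^d)$,
\begin{equation}\label{disp}
\big\|a\,b(q)e^{-itH_0}a^*\big\|_n\le C(n+1)\la t\ra^{-d/2}\|b\|_* .
\end{equation}
Moreover, there is a constant $C_0$ such that for all non-real $w$,
\begin{equation}\label{kato}
\|aR_0(w)a^*\|_n\le C_0(n+1),\qquad
\|R_0(w)a^*\|_n^2=\|aR_0(w)\|_{n+1}^2\le\frac{C_0(n+1)}{|\im w|}.
\end{equation}
\end{lemma}

\begin{proof}
For $|t|\le1$, \eqref{disp} follows from the bounds on $a$ and $a^*$. For
$|t|\ge1$ we use \eqref{ama}. The direct term is estimated by
Lemma~\ref{lem:convex}(i), with phase $e(q+k)+\nu\omega(k)$ and amplitude
$g(\kappa)^2b(q+k)$.

In the $j$th exchange term, freeze the $\kappa_i$ with $i\ne j$ and the
signs $\nu,\nu_j$. Up to factors of modulus one that depend on only one of
$k_j$ and $k$, we are left with the integral kernel
\[
g(\kappa_j)\,h(q_0+k_j+k)\,g(\kappa),\qquad
h:=b\,e^{-ite},\quad q_0:=p+\sum_{i\ne j}k_i .
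\]
If $b$ has compact support, the middle factor is a convolution composed
with a reflection. Its norm is $\sup_x|\int h(k)e^{ik\cdot x}dk|$, which is
at most $C|t|^{-d/2}\|b\|_*$ by Lemma~\ref{lem:convex}(i) with phase
$e(k)-k\cdot x/t$. The factors $g$ are bounded. For general $b$, insert a
smooth cutoff and remove it; the kernels converge in $L^2$ because
$g\in L^2$. This proves \eqref{disp}.

For $\im w>0$ we have $R_0(w)=i\int_0^\infty e^{-it(H_0-w)}dt$. This gives
the first bound in \eqref{kato}, and the case $\im w<0$ follows by taking
adjoints. The two squared norms both equal $\|a|R_0(w)|^2a^*\|_n$, and
$|R_0(w)|^2=(R_0(w)-R_0(\bar w))/(2i\im w)$.
\end{proof}

We say that a family $\Psi=\Psi_\ve\in\F_n$, with $n$ fixed, is \emph{on
shell} if
\[
\|\Psi\|=O(1),\qquad\|(H_0-E)\Psi\|=O(\lambda).
\]
If $\Psi$ is on shell, so is $|\Psi|$. For a bounded function $\Theta$ on
$\R^d$ with $\im\Theta\le0$, put
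\[
G_\Theta:=(H_0+\ve\Theta(q)-z)^{-1}.
\]
Since $|G_\Theta|\le1/(\ve y)$, the resolvent identity gives
\begin{equation}\label{GR}
|G_\Theta|\le(1+\|\Theta\|_\infty/y)\,|R_0(z)| .
\end{equation}

\begin{lemma}\label{lem:repl}
If $\Theta$ is also uniformly continuous and $\Psi$ is on shell, then
\[
aG_\Theta a^*\Psi=-\Phi(q)\Psi+o(1).
\]
\end{lemma}

\begin{proof}
Let $\Theta'$ be a mollification of $\Theta$ by a non-negative kernel. By
\eqref{GR} we have
$|G_\Theta-G_{\Theta'}|\le C\ve\|\Theta-\Theta'\|_\infty|R_0(z)|^2$. By
\eqref{kato}, therefore,
$\|a(G_\Theta-G_{\Theta'})a^*\|_n\le C_n\|\Theta-\Theta'\|_\infty$,
uniformly in $\ve$. So we may assume that $\|\Theta\|_*<\infty$. Write
\[
aG_\Theta a^*\Psi=i\int_0^\infty a\,b_{\ve t}(q)\,e^{-it(H_0-E)}a^*\Psi\,dt,
\qquad b_s:=e^{-is(\Theta-\zeta)} .
\]
Here $\|b_s\|_*\le C\la s\ra^{d+1}e^{-ys}\le C$. By \eqref{disp} the
integrand has norm at most $C_n\la t\ra^{-d/2}$. In view of \eqref{Phi} and
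dominated convergence, it suffices to show that for fixed $t$ the integrand
equals $c_t(q)\Psi+o(1)$.

Since $b_{\ve t}\to1$ uniformly, we may replace $b_{\ve t}$ by $1$. The
direct term is then $c_t(q)e^{-it(H_0-E)}\Psi=c_t(q)\Psi+O(\lambda t)$. The
exchange term is absent if $n=0$. Otherwise it is bounded pointwise by
$a^*a|\Psi|$, and \eqref{kato} gives
\[
\big\|a|\Psi|\big\|\le\|aR_0(E+i\lambda)\|_n\,
\big\|(H_0-E-i\lambda)|\Psi|\big\|=O(\lambda^{1/2}).\qedhere
\]
\end{proof}

\section{The interacting resolvent: approximation}\label{sec:res}

The bound $\|R(z)\|\le1/(\ve y)$ only shows that $\lambda R(z)a^*$ is of
order $1/\lambda$. The next lemma removes this loss.

\begin{lemma}\label{lem:cut}
For all $n\ge0$ and $\ve>0$ we have $\|\lambda R(z)a^*\|_n\le C(n+1)$.
\end{lemma}

\begin{proof}
Let $\phi\in\F$ be a unit vector and $u:=R(\bar z)\phi$, so that
$\|u\|\le1/(\ve y)$. By duality it is enough to show that
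$\alpha_n:=\lambda\|au_{n+1}\|\le C(n+1)$. By \eqref{three}, for any
non-real $w$,
\[
u_{n+1}=R_0(w)\big[\phi_{n+1}+(\bar z-w)u_{n+1}
-\lambda au_{n+2}-\lambda a^*u_n\big].
\]
We choose $w$ depending on $n$, namely $w:=\re z+4iC_0(n+1)\ve$. Then
$\|\lambda aR_0(w)\|_{n+1}\le\frac12$ by \eqref{kato}. Apply $\lambda a$ to
the identity above, and use the first bound in \eqref{kato} for the last
term. This gives
\begin{align*}
\alpha_n&\le\tfrac12\big(1+|\bar z-w|\,\|u\|+\alpha_{n+1}\big)
+\ve C_0(n+1)\|u\|\\
&\le\tfrac12\alpha_{n+1}+(1+3C_0/y)(n+1).
\end{align*}
Now iterate. Since $\alpha_m\le\lambda\|g\|_2\sqrt{m+1}\,\|u\|$, we have
$2^{-j}\alpha_{n+j}\to0$ as $j\to\infty$. Hence
\[
\alpha_n\le(1+3C_0/y)\sum_{j\ge0}2^{-j}(n+j+1)\le4(1+3C_0/y)(n+1).\qedhere
\]
\end{proof}

Let $G:=G_\Phi$, and define $V_n\in\F_n$ by
\begin{equation}\label{V}
V_0:=\ve G\Omega=\frac{\Omega}{\Phi(p)-\zeta},\qquad
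V_{n+1}:=-\lambda Ga^*V_n .
\end{equation}

\begin{proposition}\label{prop:res}
Each $V_n$ is on shell, and
\begin{equation}\label{approx}
\lim_{M\to\infty}\limsup_{\ve\to0}
\Big\|\ve R(z)\Omega-\sum_{n=0}^MV_n\Big\|=0 .
\end{equation}
\end{proposition}

\begin{proof}
We have $\|V_0\|\le1/y$ and $(H_0-E)V_0=0$. By \eqref{GR} and \eqref{kato},
$\|V_{n+1}\|\le C_n\|V_n\|$. Together with the equation
\begin{equation}\label{Veq}
(H_0+\ve\Phi(q)-z)V_{n+1}=-\lambda a^*V_n,
\end{equation}
this shows that every $V_n$ is on shell. Lemma~\ref{lem:repl} then gives
\begin{equation}\label{down}
r_n:=\lambda^{-1}aV_{n+1}-\Phi(q)V_n=o(1).
\end{equation}

Take the scalar product of $V_{n+1}$ with \eqref{Veq}, divide by $\ve$, and
keep the imaginary part. By \eqref{down} we obtain
\[
\la V_{n+1},(\sigma_q+2y)V_{n+1}\ra=\la V_n,\sigma_qV_n\ra+o(1).
\]
Since $\sigma_q$ is bounded, there is $\theta<1$ with
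$\sigma_q\le\theta(\sigma_q+2y)$ for all $q$. By induction,
\begin{equation}\label{geom}
\limsup_{\ve\to0}\|V_n\|^2\le C\theta^n .
\end{equation}

Finally, summing \eqref{Veq} and using \eqref{V} yields the identity
\[
(H_p-z)\sum_{n=0}^MV_n
=\ve\Omega+\ve\sum_{n=0}^{M-1}r_n-\ve\Phi(q)V_M+\lambda a^*V_M .
\]
Apply $R(z)$. Use Lemma~\ref{lem:cut} for the last term, and
$\|\ve R(z)\|\le1/y$ for the two before it. The norm in \eqref{approx} is
then at most
\[
y^{-1}\sum_{n<M}\|r_n\|+C(M+1)\|V_M\| ,
\]
and \eqref{down} and \eqref{geom} finish the proof.
\end{proof}

\section{Terms with at least one phonon}\label{sec:orth}

We now compare two momenta. A prime marks the objects built from
$p',\zeta'$ instead of $p,\zeta$.

\begin{lemma}\label{lem:orth}
If $p\to P\ne0$ and $p'\to-P$, then $\la|V_n|,|V_n'|\ra\to0$ for every
$n\ge1$.
\end{lemma}

\begin{proof}
We start with $n=1$. Let
$S_\delta:=\{k:|k|\le1/\delta,\ |k\cdot P|\ge\delta\}$. As functions on
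$\K$,
\[
(H_0-E)-(H_0'-E')\longrightarrow e(k+P)-e(k-P)
\]
uniformly on the compact set $S_\delta$. The limit has no zeros there,
since $e$ is strictly increasing in $|k|$. Thus, for fixed $\delta$ and
small $\ve$, the sum $|H_0-E|+|H_0'-E'|$ is bounded below on $S_\delta$ by
a positive constant. As $V_1$ and $V_1'$ are on shell, $S_\delta$
contributes $O(\lambda)$ to $\la|V_1|,|V_1'|\ra$.

Outside $S_\delta$ we use $|V_1|^2\le C\ve g^2|R_0(z)|^2$. Since $d\ge3$,
we may choose orthogonal coordinates $k=(r,s)\in\R^2\times\R^{d-2}$ with
$P$ in the second factor. Integrating over $r$ by
Lemma~\ref{lem:convex}(ii), we find
\[
\int_{k\notin S_\delta}|V_1|^2\,d\kappa
\le C\int_{\R^{d-2}}\ \sup_{r:\,(r,s)\notin S_\delta}\la(r,s)\ra^{-d-1}\,ds .
\]
The right side does not depend on $\ve$. Its integrand is at most
$\la s\ra^{-d-1}$, and at most $\delta^{d+1}$ when $|s\cdot P|\ge\delta$.
So it tends to zero with $\delta$. The Schwarz inequality now settles the
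case $n=1$.

For the induction step, note that $\im R_0(z)=\ve y|R_0(z)|^2$, and that
$a$ and $a^*$ have real kernels. Apply Lemma~\ref{lem:repl} with $\Theta=0$
to $|V_n|$, and take the pointwise imaginary part:
\[
\ve\,a|R_0(z)|^2a^*|V_n|=\frac{\sigma_q}{2y}|V_n|+o(1).
\]
The same holds with primes. By \eqref{GR} we have
$|V_{n+1}|\le C\lambda|R_0(z)|\,a^*|V_n|$, and likewise for $V'_{n+1}$.
Therefore
\begin{align*}
\la|V_{n+1}|,|V_{n+1}'|\ra
&\le C\ve\,\big\la a^*|V_n|,\big(|R_0(z)|^2+|R_0'(z')|^2\big)a^*|V_n'|\big\ra\\
&\le C\la|V_n|,|V_n'|\ra+o(1).\qedhere
\end{align*}
\end{proof}

\section{The vacuum term and the proof of the theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm}]
Put $A:=(H_p-e(p))/\ve$ and $A':=(H_{p'}-e(p'))/\ve$, so that
$(A-\zeta)^{-1}=\ve R(z)$. In the first two steps, $(\ve,p,p')$ runs
through an arbitrary sequence tending to $(0,P,-P)$.

\medskip
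\emph{Step 1. The vacuum amplitude.}
Proposition~\ref{prop:res} and the continuity of $\Phi$ give
\[
\la\Omega,(A-\zeta)^{-1}\Omega\ra\longrightarrow\frac1{\Phi(P)-\zeta},
\qquad\im\zeta>0 .
\]
The limit is the Stieltjes transform of the Cauchy law $\rho$ with centre
$\re\Phi(P)$ and half-width $\sigma_P/2$, which is a point mass if
$\sigma_P=0$. For probability measures, pointwise convergence of the
Stieltjes transforms on the upper half-plane implies weak convergence.
Hence the spectral measure of $A$ in the state $\Omega$ converges weakly to
$\rho$. So does that of $A'$, because $\Phi$ is even. As
$\int e^{-iTx}\rho(dx)=e^{-iT\Phi(P)}$ for $T\ge0$, we get
\begin{equation}\label{vac}
\ov{\la\Omega,e^{-iTA'}\Omega\ra}\,\la\Omega,e^{-iTA}\Omega\ra
\longrightarrow|e^{-iT\Phi(P)}|^2=e^{-T\sigma_P}.
\end{equation}

\medskip
\emph{Step 2. The remaining components.}
By Proposition~\ref{prop:res} and Lemma~\ref{lem:orth},
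\begin{equation}\label{Bres}
\B\big((A-\zeta)^{-1}\Omega,(A'-\zeta')^{-1}\Omega\big)\longrightarrow0,
\qquad\im\zeta>0,\ \im\zeta'>0 .
\end{equation}
The function $e^{-iTx}$ lies in the closed span in $L^2(\rho)$ of the
functions $(x-\zeta)^{-1}$, $\im\zeta>0$. Indeed, let $h$ be orthogonal to
all of them. Then the bounded continuous function
$s\mapsto\la h,e^{-isx}\ra_{L^2(\rho)}$ on $[0,\infty)$ has zero Laplace
transform, so it vanishes at $s=T$.

Given $\delta>0$, choose a finite linear combination $\chi$ of these
functions with $\|e^{-iTx}-\chi\|_{L^2(\rho)}<\delta$. The function
$|e^{-iTx}-\chi(x)|^2$ is bounded and continuous. By Step~1, therefore,
$\|e^{-iTA}\Omega-\chi(A)\Omega\|<\delta$ for small $\ve$, and the same
holds for $A'$. By \eqref{Bres}, $\B(\chi(A)\Omega,\chi(A')\Omega)\to0$.
Since $\delta$ is arbitrary,
\begin{equation}\label{Btime}
\B\big(e^{-iTA}\Omega,e^{-iTA'}\Omega\big)\longrightarrow0 .
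\end{equation}

\medskip
\emph{Step 3. Integration over the momenta.}
For arbitrary $p,p'$ set
\[
\Delta_\ve(p,p'):=
\Big|\ov{\la\Omega,e^{-iTA'}\Omega\ra}\la\Omega,e^{-iTA}\Omega\ra
-e^{-T\sigma_P}\Big|+\B\big(e^{-iTA}\Omega,e^{-iTA'}\Omega\big)\le3 .
\]
The sequence in \eqref{vac} and \eqref{Btime} was arbitrary, so
\[
\delta_\ve:=\sup\big\{\Delta_\ve(p,p'):\
|p-P|\le\sqrt\ve,\ |p'+P|\le\sqrt\ve\big\}\longrightarrow0 .
\]
In \eqref{fiber} take $t=T/\ve$ and $|b|\le1$. For the free electron the
scalar product in \eqref{fiber} is $b(p)e^{-it(e(p)-e(p'))}$. For the
interacting electron we separate the vacuum component from the others. We
see that the scalar product differs from $e^{-T\sigma_P}$ times its free
value by at most $\Delta_\ve(p,p')$. By Lemma~\ref{lem:thermo} and
\eqref{pair}, the modulus in \eqref{result} is thus at most
\[
\|J\|\,\sup_\xi\int|\widehat\psi_+^\ve(p)|\,|\widehat\psi^\ve_-(p-\xi)|\,
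\Delta_\ve(p,p-\xi)\,dp .
\]
Now $|\widehat\psi^\ve_\pm(p)|=\ve^{-d/2}|\widehat f((p\mp P)/\ve)|$. By the
Schwarz inequality, the last expression is bounded by
\[
\|J\|\Big[\delta_\ve
+6\Big(\int_{|v|>\ve^{-1/2}}|\widehat f(v)|^2\,dv\Big)^{1/2}\Big],
\]
which tends to zero.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:convex}]
Let $k_0$ be the minimum point of $\varphi$ and $r:=|k-k_0|$. Then
$|\nabla\varphi|\ge\partial_r\varphi\ge cr$.

(i) We may assume that $\|b\|_*=1$ and, by a cutoff, that $b$ has compact
support. Let $\chi$ be smooth, equal to $1$ on the unit ball and to $0$
outside the ball of radius $2$. Split $b=b_0+b_1$ with
$b_0=b\,\chi(|t|^{1/2}(k-k_0))$. The contribution of $b_0$ is at most
$C|t|^{-d/2}$.

Put $\ell:=\min(r,1)$ and $Y:=\nabla\varphi/|\nabla\varphi|^2$. For
$j\le d+1$ we have $|\nabla^jb_1|\le C\ell^{-j}$ and
$|\nabla^jY|\le Cr^{-1}\ell^{-j}$. Integrate by parts $d+1$ times, using
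$e^{-it\varphi}=it^{-1}Y\cdot\nabla e^{-it\varphi}$. This bounds the
contribution of $b_1$ by
\[
C\int_{|t|^{-1/2}}^\infty(|t|r\ell)^{-d-1}r^{d-1}\,dr\le C|t|^{-d/2}.
\]

(ii) In polar coordinates around $k_0$ we have $r\,dr\le c^{-1}d\varphi$ on
each ray, and $\int_\R\eta\,(s^2+\eta^2)^{-1}ds=\pi$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:thermo}]
Under the free phonon evolution, the field coupled to the electron in the
box has the thermal two-point function
\[
\Big(\frac{2\pi}L\Big)^d\sum_{k,\nu}g(k,\nu)^2
e^{-ik\cdot(x-x')-i\nu\omega(k)(s-s')}.
\]
Here we substituted $k\to-k$ in the term $\nu=+1$. The vacuum two-point
function of $a(x)+a(x)^*$ is the same, with the Riemann sum replaced by the
integral. Both fields obey Wick's rule. In particular, a product of $n$
interactions applied to the initial state has norm at most
$(C\lambda)^n\sqrt{(2n-1)!!}$, so both Dyson series converge to the
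respective evolutions.

Consider the term of orders $n$ and $n'$ in the two propagators, and trace
out the field. The result vanishes unless $n+n'=2m$ is even. In that case
it is a sum of $(2m-1)!!$ integrals over the ordered times and over
$\kappa_1,\dots,\kappa_m$, with Riemann sums in place of momentum integrals
in the box. Each integrand is $\lambda^{2m}\prod_jg(\kappa_j)^2$ times a
continuous phase times $|U\psi^\ve_+\ra\la U'\psi^\ve_-|$, where $U$ and
$U'$ are products of free electron propagators and factors
$e^{\pm ik_j\cdot x}$. The terms with given $m$ have total trace norm at
most
\[
\sum_{n+n'=2m}(2m-1)!!\,\frac{(C\lambda t)^{2m}}{n!\,n'!}
=\frac{(2C^2\lambda^2t^2)^m}{m!},
\]
uniformly in $L\ge1$. Write the Riemann sums as integrals of step
functions, and recall that $g^2\le C\la k\ra^{-d-1}$ and that
$e^{ik\cdot x}$ is strongly continuous in $k$. By dominated convergence, it
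remains to show that the free electron propagator $U_L(s)$ of the box,
extended by zero, converges strongly to $e^{-ise(-i\nabla)}$.

It suffices to test on $\phi$ with $\widehat\phi\in C_c^\infty$. Let
$\phi_s:=e^{-ise(-i\nabla)}\phi$. Since $e\in C^{2d}$, we have
$|\phi_s(x)|\le C_s\la x\ra^{-2d}$. Hence the periodization
$\phi_s^L:=1_{\Lambda_L}\sum_{j\in\mathbb Z^d}\phi_s(\cdot+Lj)$ tends to
$\phi_s$ in $L^2(\R^d)$. Comparing Fourier coefficients gives
$U_L(s)\phi_0^L=\phi_s^L$. Thus $U_L(s)\phi\to\phi_s$.
\end{proof}

\end{document}
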